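\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Berry Curvature and\\ Riemann Curvature in Kinematic Space\\ with Arbitrary Entangling Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Ma showed that the modular Berry curvature of spheres in a conformal vacuum is the Riemann curvature of their kinematic space. We find the relation between the two curvatures for entangling surfaces of any shape, in any cyclic and separating state, and without conformal symmetry. We assume that the modular data depend differentiably on the region. We first prove that a shape derivative of the modular Hamiltonian is exactly a sum of two modular scrambling modes. This solves the modular parallel transport in closed form and shows that it has no torsion. Each abelian Berry phase then defines a metric. Wherever this metric is non-degenerate, its Levi-Civita connection is the tangential part of the Berry connection, and its Riemann curvature is the Berry curvature plus an explicit term quadratic in the Hessian of the modular Hamiltonian. The extra term vanishes for spheres. At a plane in the vacuum it vanishes for all shape deformations. Finally, for any number of intervals of a free chiral fermion, we verify the assumption, identify the metric with a second derivative of the entanglement entropy, and compute both curvatures. They agree only for one interval.
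\end{abstract}

\section{Introduction}
\label{sec:1}

The {\it holographic principle} suggests that geometry can be recovered from a quantum theory without gravity. In the Anti-de Sitter/Conformal Field Theory (AdS/CFT) correspondence \cite{Maldacena}, the clearest example is the equality between entanglement entropy and the area of a minimal surface \cite{RT}. It is therefore natural to ask how much geometry is carried by the entanglement of a family of regions.

Such a family is called a {\it kinematic space}. For spheres in a CFT vacuum, its metric is fixed by symmetry, and in two dimensions it is a second derivative of the entanglement entropy \cite{Integral,Stereo,Diamonds}. The kinematic space also carries the {\it modular Berry connection}, which compares the modular Hamiltonians of neighboring regions \cite{Berry,Sewing}. Huang and Ma showed that the curvature of this connection equals the {\it Riemann curvature tensor} of the metric, first in CFT$_1$ \cite{HM1} and then for spheres in every dimension \cite{HM2}. They later obtained the metric from a quantum geometric tensor, again for spheres, and noted that even the definition of the kinematic space is open for a general entangling surface \cite{HM3}.

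The derivation in Ref.~\cite{HM2} rests on an algebra: the derivatives of the modular Hamiltonian $H$ are {\it modular scrambling modes}, that is, eigenoperators of $[H,\cdot\,]$ with eigenvalues $\pm2\pi i$. The same algebra is known for null deformations of a plane \cite{FLPW,CTT} and for several intervals of a free fermion \cite{CCHW}. In these cases $H$ is explicit. For a general region and state, de Boer and Lamprou argued that $2\pi$ bounds the asymptotic growth rate of a deformation of $H$ under the modular flow \cite{Chaos}. Later work treated changes of the state \cite{Virasoro,States}, thermal states \cite{Thermal}, and general von Neumann algebras, where the shape-changing transport is built from given scrambling modes \cite{Algebras}. As far as we know, the Berry curvature has not been related to the Riemann curvature of a kinematic space of non-spherical regions.

In this paper, we obtain that relation. Our results are the following:
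\begin{itemize}
\item For any differentiable family of regions and any cyclic and separating state,
\[
[H,[H,\partial_\mu H]]=-4\pi^2\partial_\mu H .
\]
Every shape deformation that changes $H$ therefore saturates the modular chaos bound, with no subleading terms. The Berry curvature is always $-[\partial_\mu H,\partial_\nu H]/4\pi^2$.
\item Each abelian Berry phase defines a metric. Where it is non-degenerate, the Riemann tensor $R$ and the Berry curvature $\cR$ satisfy
\[
R_{\mu\nu\rho\sigma}=\cR_{\mu\nu\rho\sigma}+(\II_{\nu\rho},\II_{\mu\sigma})-(\II_{\mu\rho},\II_{\nu\sigma}),
\qquad \II_{\mu\nu}=\frac{1}{4\pi^2}[H,\nabla_\mu\nabla_\nu H].
\]
The result of Ref.~\cite{HM2} is a case of $\II=0$. When the modular flow acts on the tangent spaces, $\II$ vanishes identically only if the modular Hamiltonians locally fill an orbit in a finite-dimensional Lie algebra. At a plane in the vacuum, $\II$ vanishes for deformations with arbitrary profiles.
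\item For $n$ intervals of a free chiral fermion, no assumption is needed. The metric is the mixed second derivative of the entanglement entropy, and we give both curvatures in closed form. For $n\ge2$, the Berry curvature is not the curvature of any connection on the tangent bundle.
\end{itemize}

Section~\ref{sec:2} presents the algebra and solves the parallel transport. Section~\ref{sec:3} gives the Berry curvature, and Sec.~\ref{sec:4} compares it with the Riemann curvature tensor. The free fermion is treated in Sec.~\ref{sec:5}, and Sec.~\ref{sec:6} contains our conclusions. The algebra is proved in Appendix~\ref{appa}, and the fermion calculation is in Appendix~\ref{appb}.

\section{Algebra of Modular Hamiltonian}
\label{sec:2}

We state our assumptions and the algebra that follows from them. We then apply the algebra to modular chaos and to the parallel transport.

\subsection{Modular Hamiltonian}

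A kinematic space will mean any finite-dimensional manifold of regions, with coordinates $\lambda^\mu$. The index $\mu$ labels deformations of the region. Each region has a von Neumann algebra $\cM(\lambda)$, and one fixed state is cyclic and separating for all of them. We denote the modular operator by $\Delta(\lambda)$ and the modular conjugation by $J(\lambda)$. The two-sided modular Hamiltonian is
\begin{equation}
H(\lambda)\equiv-\ln\Delta(\lambda).
\end{equation}
A tangent vector is {\it inward} if it is the initial velocity of a smooth curve with $\cM(\lambda(\epsilon))\subset\cM(\lambda(0))$ for small $\epsilon\ge0$. We make two assumptions.

{\bf A1.} Every tangent space is spanned by inward vectors.

{\bf A2.} There are linear spaces $\cE_0\supset\cE_1\supset\cdots$ of Hilbert-space-valued functions $\xi(\lambda)$ with the following properties. The values of each $\cE_m$ are dense at each $\lambda$. Each $\cE_m$ is preserved by $J$, by $\Delta^{is}$ for real $s$, and by multiplication with smooth functions. The operators $\partial_\mu$ and $H$ map $\cE_{m+1}$ to $\cE_m$. For $\xi\in\cE_m$, the vector $\Delta^{is}\xi$ is $C^m$ in $(\lambda,s)$.

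Assumption A1 costs nothing for compact entangling surfaces. We can add a parameter that pushes the whole surface inward in a spacelike direction. All nearby directions are then inward too, and the resulting identities restrict to the original family.

Assumption A2 gives a meaning to the derivatives and commutators that define the modular Berry curvature. It allows the domains to move with the region. All operator identities are understood on $\cE_m$ for large $m$, and $\partial_\mu Y$ means $[\partial_\mu,Y]$ when $Y$ is an operator. The operators obtained from $iH$ by derivatives and commutators are anti-Hermitian at each $\lambda$ separately, so each of them has a well-defined value at $\lambda$.

\subsection{Algebra}

{\it Under A1 and A2, the modular Hamiltonian satisfies}
\begin{equation}
[H,[H,\partial_\mu H]]=-4\pi^2\partial_\mu H .
\label{algebra}
\end{equation}
The proof is in Appendix~\ref{appa}. It uses no symmetry and no half-sided modular inclusion.

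We define
\begin{equation}
N(Y)\equiv\frac{i}{2\pi}[H,Y]
\end{equation}
and say that $Y$ has {\it weight} $k$ if $N(Y)=kY$. Weights add under commutators, and operators of different weights are linearly independent. Zero modes have weight $0$, and scrambling modes have weight $\pm1$.

It is useful to apply $N$ to the derivative operator itself. Because $N(\partial_\mu)=\partial_\mu H/2\pi i$, Eq.~\eqref{algebra} says that $N^3(\partial_\mu)=N(\partial_\mu)$. Hence $\partial_\mu$ has only three components,
\begin{equation}
\partial_\mu=D_\mu+V^+_\mu+V^-_\mu,\qquad
V^\pm_\mu\equiv\frac{1}{8\pi^2}[H,\partial_\mu H]\pm\frac{1}{4\pi i}\partial_\mu H,
\label{split}
\end{equation}
where $D_\mu$ has weight $0$ and $V_\mu^\pm$ has weight $\pm1$. For a sphere, the motion of one tip of the causal diamond has $V^-=0$ and that of the other has $V^+=0$. This is the algebra of Ref.~\cite{HM2}.

\subsection{Maximal Modular Scrambling}

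Appendix~\ref{appa} also gives the evolution of the matrix elements at every modular time:
\begin{equation}
e^{iHs}(\partial_\mu H)e^{-iHs}=2\pi i\big(e^{2\pi s}V^+_\mu-e^{-2\pi s}V^-_\mu\big).
\label{flow}
\end{equation}
For an inward vector $\zeta$, the two terms have a sign separately:
\begin{equation}
-2\pi iV^+_\zeta\ge0,\qquad 2\pi iV^-_\zeta\ge0 .
\label{positive}
\end{equation}
Thus the exponent $2\pi$ of Ref.~\cite{Chaos} is attained in at least one direction of $s$ whenever $\partial_\mu H\ne0$. Huang and Ma observed that the saturation for spheres cannot distinguish a chaotic theory from a non-chaotic one \cite{HM2}. Equation~\eqref{flow} shows that no other differentiable shape deformation can do so either.

\subsection{Parallel Transport}

The modular parallel transport is defined by \cite{Sewing}
\begin{equation}
\partial_\mu H-P_0[\partial_\mu H]=[V_\mu,H],\qquad P_0[V_\mu]=0,
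\end{equation}
where $P_0$ projects on the zero modes. All of our operators are finite sums of operators of definite weight, and $P_0$ takes the component of weight zero. Equation~\eqref{split} gives $P_0[\partial_\mu H]=0$ and the solution
\begin{equation}
V_\mu=V_\mu^++V_\mu^-=\frac{1}{4\pi^2}[H,\partial_\mu H].
\label{transport}
\end{equation}
Hence $D_\mu=\partial_\mu-V_\mu$ is the modular Berry connection. For an operator $Y$ we write $D_\mu Y\equiv[D_\mu,Y]$.

\section{Berry Curvature from Holonomy}
\label{sec:3}

The holonomy around a small coordinate parallelogram is generated by $\cR_{\mu\nu}\equiv[D_\mu,D_\nu]$. To compute it, we insert Eq.~\eqref{split} into $[\partial_\mu,\partial_\nu]=0$. Each weight must vanish separately. The weights $\pm2$, $\pm1$, and $0$ give
\begin{align}
[V^\pm_\mu,V^\pm_\nu]&=0, \label{abelian}\\
D_\mu V^\pm_\nu&=D_\nu V^\pm_\mu, \label{torsion}\\
\cR_{\mu\nu}&=-[V^+_\mu,V^-_\nu]-[V^-_\mu,V^+_\nu]. \label{zero}
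\end{align}
Combining Eqs.~\eqref{abelian} and \eqref{zero} with $\partial_\mu H=2\pi i(V_\mu^+-V_\mu^-)$, we find
\begin{equation}
\cR_{\mu\nu}=-[V_\mu,V_\nu]=-\frac{1}{4\pi^2}[\partial_\mu H,\partial_\nu H].
\label{curvature}
\end{equation}
The formula found for spheres therefore holds for every shape and state. The commutator is automatically a zero mode.

If we regard $V_\mu$ as a vielbein, Eq.~\eqref{torsion} says that the Berry connection has no torsion. This is the reason for its relation to Riemann geometry. Equations \eqref{abelian}--\eqref{zero} have the same form as the $tt^*$ equations \cite{CV}.

\section{Berry Curvature and Riemann Curvature Tensor}
\label{sec:4}

We construct a metric from the Berry connection and compare the two curvatures. We then ask when they coincide.

\subsection{Metric in the Kinematic Space}

Let $\fg$ be the smallest set of $\lambda$-dependent operators that contains $iH$ and is closed under derivatives, commutators, and linear combinations with real smooth coefficients. By Eq.~\eqref{split}, it is generated by $iH$, the $V^\pm_\mu$, and their covariant derivatives. It is therefore the direct sum of its subspaces $\fg_k$ of integer weight $k$.

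A {\it phase map} $\tau$ is a real linear functional on the value of $\fg_0$ at each $\lambda$, such that $\tau(Z)$ is a smooth function and
\begin{equation}
\tau([Z,Z'])=0,\qquad \partial_\mu\tau(Z)=\tau(D_\mu Z)\qquad (Z,Z'\in\fg_0).
\label{phase}
\end{equation}
It extracts an abelian Berry phase, with curvature $\tau(\cR_{\mu\nu})$, from the non-abelian holonomy. We give examples in Secs.~\ref{sec:sphere} and \ref{sec:entropy}.

For $Y=Y^++Y^-$ and $W=W^++W^-$ in $\fg_1\oplus\fg_{-1}$, we define a symmetric pairing and a metric by
\begin{equation}
(Y,W)\equiv\tau\big([Y^+,W^-]+[W^+,Y^-]\big),\qquad g_{\mu\nu}\equiv(V_\mu,V_\nu).
\label{metric}
\end{equation}
The Jacobi identity and Eq.~\eqref{phase} give, for $Z\in\fg_0$,
\begin{equation}
([Z,Y],W)+(Y,[Z,W])=0,\qquad \partial_\mu(Y,W)=(D_\mu Y,W)+(Y,D_\mu W).
\label{compatible}
\end{equation}
Applying $\partial_\mu=D_\mu+V_\mu$ to $\partial_\nu H$ and using Eq.~\eqref{abelian}, we also obtain
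\begin{equation}
\frac{1}{2\pi i}\partial_\mu\partial_\nu H=N(D_\mu V_\nu)-[V^+_\mu,V^-_\nu]-[V^+_\nu,V^-_\mu].
\label{hessian}
\end{equation}
Thus the metric comes from the zero mode of the Hessian, $g_{\mu\nu}=\tau(P_0[i\partial_\mu\partial_\nu H])/2\pi$.

\subsection{Berry Curvature}

The Berry curvature with four indices is
\begin{equation}
\cR_{\mu\nu\rho\sigma}\equiv\big([\cR_{\mu\nu},V_\rho],V_\sigma\big)=-\big([[V_\mu,V_\nu],V_\rho],V_\sigma\big).
\label{berry4}
\end{equation}
It is skew in $\mu,\nu$ by definition and in $\rho,\sigma$ by Eq.~\eqref{compatible}. The Jacobi identity gives the first Bianchi identity. These three properties imply $\cR_{\mu\nu\rho\sigma}=\cR_{\rho\sigma\mu\nu}$ in the usual way. Hence all the algebraic symmetries found in Ref.~\cite{HM2} hold for an arbitrary entangling surface.

\subsection{Riemann Curvature Tensor}

Let $\nabla$ be the Levi-Civita connection of $g$, and let $R_{\mu\nu\rho\sigma}\equiv g([\nabla_\mu,\nabla_\nu]\partial_\rho,\partial_\sigma)$. Our main result is the following.

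{\it Assume A1 and A2, and let $\tau$ be a phase map. Wherever $g$ is non-degenerate,}
\begin{equation}
D_\mu V_\nu=\Gamma^\rho{}_{\mu\nu}V_\rho+\II_{\mu\nu},\qquad
\II_{\mu\nu}=\frac{1}{4\pi^2}[H,\nabla_\mu\nabla_\nu H],\qquad (\II_{\mu\nu},V_\rho)=0,
\label{connection}
\end{equation}
{\it where $\Gamma$ is the Christoffel symbol of $g$, and}
\begin{equation}
R_{\mu\nu\rho\sigma}=\cR_{\mu\nu\rho\sigma}+(\II_{\nu\rho},\II_{\mu\sigma})-(\II_{\mu\rho},\II_{\nu\sigma}).
\label{gauss}
\end{equation}
{\it The same holds on every subfamily on which the induced metric is non-degenerate.}

With Eq.~\eqref{torsion} in hand, the proof follows the classical derivation of the Gauss equation \cite{KN}. Since $g$ is non-degenerate, there is a unique decomposition $D_\mu V_\nu=\Gamma^\rho{}_{\mu\nu}V_\rho+\II_{\mu\nu}$ with $\II_{\mu\nu}$ orthogonal to every $V_\rho$. The coefficients $\Gamma$ are symmetric by Eq.~\eqref{torsion} and compatible with $g$ by Eq.~\eqref{compatible}. They are therefore the Christoffel symbols. Applying $N$ to Eq.~\eqref{hessian} gives
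\begin{equation}
D_\mu V_\nu=\frac{1}{4\pi^2}[H,\partial_\mu\partial_\nu H].
\label{DV}
\end{equation}
Together with Eq.~\eqref{transport}, this proves Eq.~\eqref{connection}.

Differentiating $(\II_{\nu\rho},V_\sigma)=0$ gives $(D_\mu\II_{\nu\rho},V_\sigma)=-(\II_{\nu\rho},\II_{\mu\sigma})$. Hence
\begin{equation}
(D_\mu D_\nu V_\rho,V_\sigma)=g(\nabla_\mu\nabla_\nu\partial_\rho,\partial_\sigma)-(\II_{\nu\rho},\II_{\mu\sigma}).
\end{equation}
Antisymmetrizing in $\mu,\nu$ proves Eq.~\eqref{gauss}. We used only Eqs.~\eqref{split} and \eqref{phase}, and these restrict to subfamilies.

\subsection{Spheres and the Condition for Equality}
\label{sec:sphere}

Let $\fm$ be the real span of the $V_\mu$ at a point. We call a family {\it split} if, at every point, the $V_\mu$ are linearly independent and $\fm$ contains each $V^\pm_\mu$. Then $\fm$ is a copy of the tangent space on which the modular flow acts. By Eq.~\eqref{connection}, the Berry connection is the Levi-Civita connection exactly when $D_\mu$ preserves $\fm$. This condition does not involve $\tau$.

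{\it For a split family, $D_\mu$ preserves $\fm$ if and only if the following holds near each point of an open dense set: the operators $iH(\lambda)$ lie in one finite-dimensional Lie algebra $\fl$ of operators commuting with all $\partial_\mu$, and $\fm=[iH,\fl]$.}

In this case $\lambda\mapsto iH(\lambda)$ identifies the kinematic space locally with an adjoint orbit. The description of the space of spheres as an orbit is due to Penna and Zukowski \cite{PZ}.

Suppose first that $D_\mu$ preserves $\fm$, and set
\begin{equation}
\fl_\lambda=\mathbb{R}\,iH+\fm+[\fm,\fm].
\end{equation}
By Eq.~\eqref{curvature}, $[\fm,\fm]$ is spanned by the zero modes $\cR_{\mu\nu}$. They act as $[D_\mu,D_\nu]$, so they preserve $\fm$. The split condition gives $[iH,\fl_\lambda]=\fm$. By the Jacobi identity, $\fl_\lambda$ is a finite-dimensional Lie algebra. It is preserved by $D_\mu$ and by $[V_\mu,\cdot\,]$, and hence by $\partial_\mu$. Its dimension is lower semicontinuous and bounded, so it is locally constant on an open dense set. There $\fl_\lambda$ is a vector bundle with the flat connection $\partial_\mu$, and we take $\fl$ to be its space of local flat sections.

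Conversely, suppose that $\fl$ exists. Then $V^\pm_\nu\in\fl$, so $D_\mu V^\pm_\nu\in\fl$, and
\begin{equation}
D_\mu V^\pm_\nu=\pm N(D_\mu V^\pm_\nu)\in[iH,\fl]=\fm .
\end{equation}
This extends to every point by continuity and the independence of the $V_\mu$.

For spheres in a CFT vacuum, A2 holds with the smooth vectors of the conformal group, and the criterion holds with $\fl=\mathfrak{so}(2,d)$. If $\kappa$ is the Killing form, $\tau(Z)=\kappa(iH,Z)$ is a phase map, and $(Y,W)=2\pi\kappa(Y,W)$. Up to a constant, $g$ is then the metric of Refs.~\cite{Diamonds,HM2}. Equation~\eqref{gauss} with $\II=0$ is the result of Huang and Ma.

\subsection{Arbitrary Deformations of a Plane}

The two curvatures can agree at a point without such a symmetry. Consider the vacuum in Minkowski space, with $ds^2=dx^+dx^-+dy^2$. We deform the wedge $x^\pm>0$ so that its edge lies at $x^\pm=f^\pm(y)$. The functions $f^\pm$ are small elements of a space $\mathcal F$ spanned by the constant $1$ and finitely many arbitrary smooth functions of compact support. We use linear coordinates $\lambda$ on $\mathcal F\oplus\mathcal F$, and we write $(f,\pm)$ for the direction that adds $f$ to $f^\pm$.

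We use the result of Casini, Teste, and Torroba \cite{CTT} for cuts of a null plane,
\begin{equation}
H(f,0)=H(0,0)-2\pi P_+(f),\qquad H(0,f)=H(0,0)-2\pi P_-(f),
\label{markov}
\end{equation}
where $P_\pm(f)=\int dy\,dx^\pm f(y)\,T_{\pm\pm}$ is integrated over $x^\mp=0$. We label the null directions so that $P_\pm(f)$ has weight $\pm1$ at $\lambda=0$.

{\it If this family satisfies A2, then $D_\mu V_\nu=0$ at $\lambda=0$. Hence $R_{\mu\nu\rho\sigma}=\cR_{\mu\nu\rho\sigma}$ at the plane, for every phase map and every linear subfamily with a non-degenerate metric.}

Assumption A1 holds because the direction $(1,+)+(1,-)$ is spacelike and inward. If $\mu$ and $\nu$ are directions of the same sign, the claim follows from Eq.~\eqref{DV}, since Eq.~\eqref{markov} is linear in $f$.

The mixed derivative is not determined by Eq.~\eqref{markov}, and we use positivity instead. Take $f\in\mathcal F$ bounded below by a positive constant. Such functions span $\mathcal F$. Consider the vector field
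\begin{equation}
\zeta=(f,+)+C|\lambda|^2(1,-).
\end{equation}
It displaces the edge by a vector of squared length $Cf|\lambda|^2$. The component tangent to the edge is $O(|\lambda|)$, uniformly in $C$ as long as $C|\lambda|^2\le1$. For large $C$ and small $\lambda\ne0$, the normal component is therefore spacelike and inward.

By Eq.~\eqref{positive}, $2\pi i\langle\xi|V^-_\zeta\xi\rangle$ is non-negative near $\lambda=0$. Since $V^-_\zeta=0$ at $\lambda=0$, this function has a minimum there, and its derivative there is $2\pi i\langle\xi|(D_\mu V^-_{(f,+)})\xi\rangle$. Hence $D_\mu V^-_{(f,+)}=0$ at $\lambda=0$. In the same way $D_\mu V^+_{(h,-)}=0$ for $h\in\mathcal F$. Equation~\eqref{torsion} now gives
\begin{equation}
D_{(f,+)}V_{(h,-)}=D_{(f,+)}V^+_{(h,-)}+D_{(h,-)}V^-_{(f,+)}=0,
\end{equation}
which completes the proof.

\section{One Interval and Multiple Intervals}
\label{sec:5}

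We now solve a family in which the extra term in Eq.~\eqref{gauss} does not vanish. We take a free complex chiral fermion in its vacuum, and the union of $n$ intervals $(a_i,b_i)$ with $a_1<b_1<\cdots<a_n<b_n$. Assumption A1 is clear. Assumption A2 is checked in Appendix~\ref{appb}, which also contains the calculations.

\subsection{Parallel Transport}

The function
\begin{equation}
X(x)=-\prod_i\frac{x-a_i}{x-b_i}=-1+\sum_j\frac{\beta_j}{b_j-x},\qquad
-\frac{1}{X(x)}=1+\sum_i\frac{\alpha_i}{a_i-x},
\label{X}
\end{equation}
maps each interval onto $X>0$. The numbers $\alpha_i$ and $\beta_j$ defined by these expansions are positive because the endpoints alternate. This map turns one fermion on $n$ intervals into $n$ fermions on a half-line \cite{CH,RehrenTedesco}.

We write fermion bilinears as operators on $\mathbb{C}^n$-valued wave functions of $X$, using
\begin{equation}
L_-=\partial_X,\qquad L_0=X\partial_X+\tfrac12,\qquad L_+=X^2\partial_X+X .
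\end{equation}
They obey $[L_0,L_\pm]=\pm L_\pm$ and $L_\mp L_\pm=(L_0\pm\frac12)^2$. We also define the numbers $c_{ij}$ and the rank-one matrices $A_i$ and $B_j$ by
\begin{equation}
c_{ij}=\frac{1}{b_j-a_i},\qquad (A_i)_{pq}=\sqrt{\beta_p\beta_q}\,c_{ip}c_{iq},\qquad (B_j)_{pq}=\frac{\delta_{jp}\delta_{jq}}{\beta_j}.
\end{equation}
The modular Hamiltonian and the transport generators are
\begin{equation}
H=-2\pi iL_0,\qquad V_{a_i}=-A_iL_-,\qquad V_{b_j}=-B_jL_+ .
\label{Vfermion}
\end{equation}
Equation~\eqref{curvature} gives
\begin{equation}
\cR_{a_ib_j}=B_jA_i\big(L_0-\tfrac12\big)^2-A_iB_j\big(L_0+\tfrac12\big)^2,
\label{Rfermion}
\end{equation}
and $\cR_{a_ia_k}=\cR_{b_jb_l}=0$. The transport generators, and the curvature operator for two intervals, were found by Chen, Czech, Hung, and Wong \cite{CCHW}. Our purpose is to relate them to the metric and its Riemann tensor.

\subsection{Metric from Entanglement Entropy}
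\label{sec:entropy}

The elements of $\fg$ are differential operators with polynomial coefficients. A zero mode is therefore a matrix polynomial $Z(L_0)$. On a mode of modular energy $2\pi\omega$ it acts as $Z(i\omega)$. The entropy of that mode is
\begin{equation}
s_{\rm F}(\omega)=\ln(1+e^{-2\pi\omega})+\frac{2\pi\omega}{1+e^{2\pi\omega}},\qquad
s_{\rm F}'(\omega)=-\frac{\pi^2\omega}{\cosh^2\pi\omega}.
\end{equation}
We set
\begin{equation}
\tau(Z)=\frac{1}{2\pi i}\int_{-\infty}^{\infty}d\omega\ s_{\rm F}'(\omega)\tr Z(i\omega).
\label{taufermion}
\end{equation}
The trace removes commutators of zero modes, and in this frame $D_\mu$ is the ordinary derivative plus a zero mode. Hence $\tau$ is a phase map. Even powers of $L_0$ in $\tr Z$ do not contribute. From $\int u^2\cosh^{-2}u\,du=\pi^2/6$ and $\int u^4\cosh^{-2}u\,du=7\pi^4/120$, the first odd powers contribute as
\begin{equation}
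L_0\ \longmapsto\ -\frac{1}{12},\qquad L_0^3\ \longmapsto\ \frac{7}{240}.
\label{moments}
\end{equation}
Since $\tr(A_iB_j)=c_{ij}^2$, Eq.~\eqref{Rfermion} gives $\tr\cR_{a_ib_j}=-2c_{ij}^2L_0$.

The entanglement entropy of one chirality is \cite{CFH,CH}
\begin{equation}
S=\frac16\Big(\sum_{i,j}\ln|b_j-a_i|-\sum_{i<j}\ln|a_i-a_j|-\sum_{i<j}\ln|b_i-b_j|\Big)+\text{constant}.
\end{equation}
The only non-zero components of the metric \eqref{metric} are therefore
\begin{equation}
g_{a_ib_j}=\tau(\cR_{a_ib_j})=\frac{1}{6(b_j-a_i)^2}=\frac{\partial^2S}{\partial a_i\partial b_j}.
\label{entropymetric}
\end{equation}
Our metric is thus the direct extension to $n$ intervals of the entropy metric of Ref.~\cite{Integral}.

\subsection{Comparison of the Curvatures}

The Berry curvature \eqref{berry4} is
\begin{equation}
\cR_{a_ib_ja_kb_l}=\frac{1}{15}\Big(c_{ij}c_{kj}c_{kl}c_{il}+4\,\delta_{ik}\delta_{jl}\frac{c_{ij}^2}{\alpha_i\beta_j}\Big).
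\label{berryfermion}
\end{equation}
For a metric of the form \eqref{entropymetric}, the Christoffel symbols do not mix $a$ and $b$ indices, and $\Gamma^{a_p}{}_{a_ia_k}g_{a_pb_q}=\partial_{a_i}g_{a_kb_q}$. Let $C_m$ be the matrix with entries $c_{ij}^m$. Wherever $C_2$ is invertible,
\begin{align}
R_{a_ib_ja_kb_l}&=-\partial_{a_i}\partial_{b_j}g_{a_kb_l}+\Gamma^{a_p}{}_{a_ia_k}\partial_{b_j}g_{a_pb_l}\nonumber\\
&=\delta_{ik}\delta_{jl}\Big(c_{ij}^4-\frac23\big(C_3C_2^{-1}C_3\big)_{ij}\Big).
\label{riemannfermion}
\end{align}
All other components of both tensors vanish or follow from the symmetries. Equation~\eqref{torsion} gives $D_{a_i}V_{b_j}=0$, so Eq.~\eqref{gauss} becomes
\begin{equation}
\cR_{a_ib_ja_kb_l}-R_{a_ib_ja_kb_l}=(\II_{a_ia_k},\II_{b_jb_l}).
\end{equation}
For $n=1$, we have $\alpha_1=\beta_1=b_1-a_1$, and both curvatures equal $c_{11}^4/3$. For $n\ge2$ they differ at every point where $R$ is defined: if $i\ne k$, the Riemann component is zero and the Berry component is not.

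No other metric can restore the equality of the curvature operators. Appendix~\ref{appb} shows that, for $n\ge2$, the commutator $[\cR_{a_ib_j},V_{a_i}]$ is a differential operator of third order. Every tangent vector $V_\mu$ is of first order. Hence the Berry curvature does not preserve the tangent space, and it is not the curvature of any connection on the tangent bundle.

These formulas also cover some excited states. Let $\phi_1,\dots,\phi_n$ be smooth maps with positive derivatives from one segment into disjoint segments of the line. The fields $\sqrt{\phi_k'}\,\psi\circ\phi_k$ are $n$ flavors of fermions in a Gaussian state that correlates the flavors. An interval $(a,b)$ in this state is the subfamily $a_k=\phi_k(a)$, $b_k=\phi_k(b)$. Its induced metric is $\partial_a\partial_bS>0$, so Eq.~\eqref{gauss} holds everywhere on it.

\section{Discussion and Conclusion}
\label{sec:6}

We extended the relation between the Berry curvature and the Riemann curvature tensor \cite{HM2} to arbitrary entangling surfaces and states. The scrambling algebra, the absence of torsion, and the commutator formula for the Berry curvature follow from the nesting of regions and differentiability. Conformal symmetry has only one further role for spheres, which is to make the covariant Hessian of $H$ commute with $H$. In general, the part of the Hessian that fails to commute is a second fundamental form, and Eq.~\eqref{gauss} gives its effect exactly.

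The general statements depend on A2. We verified it for spheres and for the free fermion, but not for general surfaces in an interacting theory. The algebra concerns the first derivative of $H$, and it does not imply that two regions at a finite separation form a half-sided modular inclusion.

The comparison with Riemann geometry also needs a phase map with a non-degenerate metric. We constructed one in the same two cases, and we have not shown that one always exists. The results of Secs.~\ref{sec:2} and \ref{sec:3} and the criterion of Sec.~\ref{sec:sphere} do not need it. Equation~\eqref{taufermion} involves only the entropy of a single mode. It would be interesting to know whether it reproduces the entropy metric for every Gaussian state.

\appendix

\section{Derivation of Algebra of Modular Hamiltonian}
\label{appa}

We use the following theorem of Borchers \cite{Borchers}; see also Ref.~\cite{AZ}. Let $\cM_\epsilon\subset\cM_0$ have a common cyclic and separating vector. Then $T_\epsilon(s)=\Delta_0^{-is}\Delta_\epsilon^{is}$ extends to a strongly continuous function on the strip $0\le\mathrm{Im}\,s\le\frac12$. The extension is holomorphic in the interior, has norm at most one, and satisfies
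\begin{equation}
T_\epsilon\big(s+\tfrac i2\big)=\Delta_0^{-is}J_0J_\epsilon\Delta_\epsilon^{is}\qquad(s\in\mathbb{R}).
\end{equation}
In particular, it is unitary on both edges.

The bound of Ref.~\cite{Chaos} comes from the inequality $\|T_\epsilon\|\le1$. The idea that analyticity in the strip, together with conditions on both edges, can force an exponential dependence on $s$ appears for particular correlators in Refs.~\cite{BFKW,FLW}. We use it here to obtain an operator identity.

Let $\zeta$ be inward, and label operators on the corresponding curve by $\epsilon$. Take $\xi\in\cE_m$ with $m$ large, and let $\xi_0$ be its value at $\epsilon=0$. We write $\xi_0=\xi(\epsilon)-\epsilon\,(\partial_\zeta\xi)(\epsilon)+o(\epsilon)$. Since $\Delta_\epsilon^{is}$ and $J_\epsilon$ preserve norms and commute, A2 gives
\begin{equation}
\begin{split}
\Delta_\epsilon^{is}\xi_0&=\Delta_0^{is}\xi_0+\epsilon\,[\partial_\zeta,\Delta^{is}]\xi+o(\epsilon),\\
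J_\epsilon\Delta_\epsilon^{is}\xi_0&=J_0\Delta_0^{is}\xi_0+O(\epsilon),
\end{split}
\label{expand}
\end{equation}
uniformly for $s$ in compact subsets of $\mathbb{R}$. Thus $\|(1-T_\epsilon)\xi_0\|=O(\epsilon)$ locally uniformly on both edges.

The variable $z=e^{2\pi s}$ maps the strip to the upper half-plane. The function
\begin{equation}
G_\epsilon(z)=\frac{i}{\epsilon}\big\langle\xi_0\big|(1-T_\epsilon(s))\xi_0\big\rangle
\end{equation}
is bounded and holomorphic there, with $\mathrm{Im}\,G_\epsilon\ge0$. For real $t\ne0$, unitarity gives
\begin{equation}
\mathrm{Im}\,G_\epsilon(t)=\frac{1}{2\epsilon}\|(1-T_\epsilon)\xi_0\|^2=O(\epsilon),
\label{small}
\end{equation}
locally uniformly in $t$. By Eq.~\eqref{expand}, $G_\epsilon$ converges locally uniformly on the positive axis to
\begin{equation}
G(e^{2\pi s})=i\langle\xi|\partial_\zeta\xi\rangle-i\langle\xi_s|\partial_\zeta\xi_s\rangle,\qquad \xi_s\equiv\Delta^{is}\xi .
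\label{G}
\end{equation}

We now determine $G$. The Nevanlinna representation of $G_\epsilon$ is
\begin{equation}
G_\epsilon(z)=c_\epsilon+\int_{\mathbb{R}}\frac{1+tz}{t-z}\,d\varrho_\epsilon(t),\qquad
d\varrho_\epsilon(t)=\frac{\mathrm{Im}\,G_\epsilon(t)}{\pi(1+t^2)}\,dt,
\end{equation}
with $c_\epsilon$ real. Fix a compact interval $I\subset(0,\infty)$, and let $\tilde G_\epsilon$ be the same expression with the integral restricted to $\mathbb{R}\setminus I$. By Eq.~\eqref{small}, the omitted part is an $O(\epsilon)$ constant plus the Cauchy integral of an $O(\epsilon)$ function on $I$. Its boundary value tends to zero in $L^2(I)$, because the Hilbert transform is bounded on $L^2$. Hence $\tilde G_\epsilon\to G$ almost everywhere on $I$ along a sequence $\epsilon\to0$.

In the interior of $I$, the function $\tilde G_\epsilon$ is real and
\begin{equation}
\tilde G_\epsilon'(x)=\int_{\mathbb{R}\setminus I}\frac{1+t^2}{(t-x)^2}\,d\varrho_\epsilon(t)\ge\frac{\varrho_\epsilon(\mathbb{R}\setminus I)}{1+x^2}.
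\end{equation}
Convergence at two interior points therefore bounds the total masses of the $\varrho_\epsilon$, and then also the constants $c_\epsilon$. Along a subsequence, $c_\epsilon\to c$ and the measures converge weakly on the circle $\mathbb{R}\cup\{\infty\}$. By Eq.~\eqref{small}, the limit is supported at $t=\infty$ and $t=0$. If $p$ and $q$ are its masses at these points, then
\begin{equation}
G(x)=c+px-\frac{q}{x},\qquad p,q\ge0,
\label{three}
\end{equation}
almost everywhere on $I$. Since $G$ is continuous and $I$ is arbitrary, this holds for all $x>0$ with the same constants.

Finally, we differentiate Eqs.~\eqref{G} and \eqref{three} with respect to $s$, using $\partial_s\xi_s=-iH\xi_s$:
\begin{equation}
\langle\xi_s|(\partial_\zeta H)\xi_s\rangle=-2\pi\big(pe^{2\pi s}+qe^{-2\pi s}\big).
\label{pq}
\end{equation}
Each further derivative applies $2\pi N$ to the operator on the left. Two derivatives at $s=0$ show that $(N^2-1)(\partial_\zeta H)$ has zero expectation value in every $\xi$. It vanishes by polarization and density. This is Eq.~\eqref{algebra} for inward vectors, and A1 extends it to all vectors by linearity.

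Equation~\eqref{pq} also shows that the components of $\partial_\zeta H$ of weight $+1$ and $-1$ have the expectation values $-2\pi p$ and $-2\pi q$. This proves Eqs.~\eqref{flow} and \eqref{positive}.

\section{Solution for Multiple Intervals}
\label{appb}

We first write the map of Refs.~\cite{CH,RehrenTedesco} in a convenient form. Define $v(x)\in\mathbb{C}^n$ and $U:L^2(\mathbb{R},\mathbb{C}^n)\to L^2(\mathbb{R})$ by
\begin{equation}
v_j(x)=\frac{\sqrt{\beta_j}}{b_j-x},\qquad (U\chi)(x)=v(x)\cdot\chi(X(x)),
\end{equation}
where the dot is bilinear. Equation~\eqref{X} gives
\begin{equation}
v(x)\cdot v(y)=\frac{X(x)-X(y)}{x-y}.
\label{kernel}
\end{equation}
If $x_1,\dots,x_n$ are the preimages of a real value of $X$, the vectors $v(x_k)/\sqrt{X'(x_k)}$ are therefore an orthonormal basis. It follows that $U$ is unitary. At $X=0$, we find that the matrix $O_{ij}=\sqrt{\alpha_i}\,v_j(a_i)$ is orthogonal, and that $A_i=v(a_i)v(a_i)^T$ obeys $A_iA_k=\delta_{ik}A_i/\alpha_i$.

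For non-real $y$, Eq.~\eqref{kernel} shows that $U$ sends $v(y)/(X-X(y))$ to $1/(x-y)$. Since $X$ preserves each half-plane, $U$ preserves the positive- and negative-frequency subspaces, and hence the vacuum. It also maps wave functions supported in $X>0$ onto those supported in the intervals. The modular Hamiltonian is therefore that of a half-line, $-2\pi iL_0$. All operators below preserve the two frequency subspaces, so their second quantizations have the same commutators, with no central term.

The map $X$ is a smooth covering of the projective line and depends smoothly on the endpoints. Hence $U$ and $U^{-1}$ preserve the wave functions $\psi$ for which both $\psi(x)$ and $x^{-1}\psi(-1/x)$ are smooth. So do the dilations and the reflection of $X$, which give $\Delta^{is}$ and $J$. Assumption A2 holds with every $\cE_m$ equal to the space of smooth families of finite-particle vectors with such wave functions.

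We next differentiate $U$. We have $\partial_{a_i}X=X/(a_i-x)$ and $\partial_{a_i}\ln\beta_j=-c_{ij}$. With $\Lambda_i=\diag(c_{i1},\dots,c_{in})$, partial fractions and Eq.~\eqref{kernel} give
\begin{equation}
(\partial_{a_i}X)\,v=-(A_i+X\Lambda_i)v,\qquad \partial_{a_i}v=-\tfrac12\Lambda_iv .
\end{equation}
Hence
\begin{equation}
U^{-1}(\partial_{a_i}U)=-A_iL_--\Lambda_iL_0 .
\label{Ua}
\end{equation}
For $b_j$, we repeat the calculation with $-1/X$ in place of $X$, and with
\[
w_i(x)=\frac{\sqrt{\alpha_i}}{a_i-x}=-\frac{(Ov(x))_i}{X(x)}
\]
in place of $v$. The two frames differ by $O$ and by the inversion $\chi(X)\mapsto-X^{-1}\chi(-1/X)$. The inversion sends $L_-$ to $L_+$ and $L_0$ to $-L_0$. Since $O^Tw(b_j)w(b_j)^TO=B_j$, we obtain
\begin{equation}
U^{-1}(\partial_{b_j}U)=-B_jL_+-O^T\diag(c_{1j},\dots,c_{nj})\,O\,L_0+O^T\partial_{b_j}O .
\label{Ub}
\end{equation}
The terms of non-zero weight in Eqs.~\eqref{Ua} and \eqref{Ub} are the generators \eqref{Vfermion}. The remaining terms are zero modes and form the Berry connection.

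It remains to compute the Berry tensor. From $Z(L_0)L_-=L_-Z(L_0-1)$ and Eq.~\eqref{Rfermion},
\begin{equation}
[\cR_{a_ib_j},V_{a_k}]=-L_-\,M\big(L_0-\tfrac12\big),
\end{equation}
where
\begin{equation}
M(z)=(z-1)^2B_jA_iA_k+(z+1)^2A_kA_iB_j-z^2(A_iB_jA_k+A_kB_jA_i).
\end{equation}
For $k=i$, the coefficient of $z^2$ is $[[B_j,A_i],A_i]$. Because $A_i$ is real and symmetric, this vanishes only if $[B_j,A_i]=0$. That would require $v(a_i)$ to be parallel or orthogonal to the $j$-th coordinate vector. All components of $v(a_i)$ are non-zero, so this is impossible for $n\ge2$. The commutator is then of third order, as stated in Sec.~\ref{sec:5}.

We need the two traces
\begin{equation}
t_1=\tr(B_jA_iA_kB_l)=\delta_{ik}\delta_{jl}\frac{c_{ij}^2}{\alpha_i\beta_j},\qquad
t_2=\tr(A_iB_jA_kB_l)=c_{ij}c_{kj}c_{kl}c_{il}.
\end{equation}
They give $F(z)\equiv z^2\tr(M(z)B_l)=2t_1z^2+2(t_1-t_2)z^4$. Using $L_\mp L_\pm=(L_0\pm\frac12)^2$, we find
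\begin{align}
\tr\,[V_{b_l},[\cR_{a_ib_j},V_{a_k}]]&=F\big(L_0-\tfrac12\big)-F\big(L_0+\tfrac12\big)\nonumber\\
&=-4t_1L_0-2(t_1-t_2)(4L_0^3+L_0).
\end{align}
Equations~\eqref{metric} and \eqref{moments} then give
\begin{equation}
\cR_{a_ib_ja_kb_l}=\frac{t_1}{3}-\frac{t_1-t_2}{15}=\frac{4t_1+t_2}{15},
\end{equation}
which is Eq.~\eqref{berryfermion}.

\end{document}
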